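\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Composite Inflation with TeV-Scale Compositeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A composite inflaton non-minimally coupled to gravity has been found to need a compositeness scale near $10^{16}$~GeV. We show that near conformal dynamics can remove this bound. When the Ricci scalar couples to the fermion bilinear it acts as a fermion mass, and the inflaton potential follows from the flat space effective potential of the chiral condensate. We assume a gauge theory just below the conformal window, with a parametrically light dilaton and a mass anomalous dimension within about one percent of unity. The potential is then calculable in a systematic expansion up to fields fourteen orders of magnitude above their vacuum value, and inflation places no lower bound on the compositeness scale. For unit anomalous dimension, a pion decay constant of about 1~TeV gives $n_s=0.970$--$0.974$ and $r=0.007$--$0.006$ for 50--55 e-foldings, in agreement with current data.
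\end{abstract}

\maketitle

\section{Introduction}

An elementary inflaton must keep a flat potential in spite of radiative corrections, much as an elementary Higgs must keep a small mass. Compositeness is a classic remedy for the second problem, and Channuie, J\o rgensen and Sannino \cite{CJS} applied it to the first. Their inflaton is the lightest scalar $\sigma$ of a gauge theory with only fermionic matter, described by a linear sigma model with a non-minimal coupling to gravity. Requiring $\sigma<4\pi v$ during inflation, where $v$ is the scale of the vacuum condensate, they found
\begin{equation}
v>(0.8-4)\times10^{16}~{\rm GeV}\ .
\label{oldbound}
\end{equation}
They concluded that the inflaton cannot be the composite Higgs, and left open whether the underlying gauge theory obeys a weaker bound.

Later models have stayed far from the electroweak scale. Glueball inflation \cite{Glueball} and its recent developments \cite{Pirzada} work near $10^{16}$~GeV. Composite hybrid inflation \cite{Hybrid} has a pion decay constant near $10^{14}$~GeV. The lowest scale we know of occurs in the small field walking dilaton model of Ishida and Matsuzaki \cite{IM}. With reheating above the electroweak scale, it needs a dynamical fermion mass above $4\times10^{11}$~GeV and a dilaton decay constant above $1.7\times10^{15}$~GeV.

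We will show that the compositeness scale can be lowered to a TeV, eight orders of magnitude below the model of \cite{IM} and thirteen below \eqref{oldbound}. The construction rests on three observations:
\begin{itemize}
\item[a]] If the Ricci scalar couples to the fermion bilinear, the inflationary curvature is a large fermion mass. It is this mass that sets the hadronic scale during inflation.
\item[b]] Golterman and Shamir \cite{GS2} showed that near the conformal window the effective theory of pions and a dilaton remains valid at large fermion mass. Its expansion parameter grows only as the logarithm of the field, so no condition like $\sigma<4\pi v$ arises.
\item[c]] A plateau then requires a mass anomalous dimension $\gamma\simeq1$, the value expected at the edge of the conformal window. The four-fermion coupling of \cite{CJS} called for $\gamma\simeq2$, where the bilinear saturates the unitarity bound and becomes a free field \cite{Mack}.
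\end{itemize}
The result is conditional on three assumptions, labelled A1--A3 below. We do not identify a specific gauge theory that satisfies them.

Section \ref{framework} introduces the gauge theory and its effective description. In Section \ref{coupling} we couple it to gravity and derive the observables as functions of the compositeness scale. Section \ref{validity} examines the corrections to this calculation, and we conclude in Section \ref{conclusions}.

\section{Near Conformal Dynamics at Large Fermion Mass}
\label{framework}

We take an $SU(N)$ gauge theory with $N_f$ Dirac fermions in the fundamental representation. In the Veneziano limit $n_f=N_f/N$ is continuous, so the lower edge $n_f^*$ of the conformal window can be approached from the chirally broken side. This supplies a small parameter that the adjoint theory of \cite{CJS} lacks. We use the mostly plus signature, and $M_P=2.435\times10^{18}$~GeV is the reduced Planck mass.

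\subsection{Underlying Gauge Theory and its Condensate}

Let ${\cal L}_0$ be the Lagrangian of the massless theory, defined with a cutoff $\Lambda_{UV}\lesssim M_P$. We add a common mass term $-m\bar\psi\psi$ and write $\Phi=-\langle\bar\psi\psi\rangle$ for the condensate summed over flavors.

The effective potential $\Gamma(\Phi)$ is the lowest energy density of the massless theory among homogeneous states with condensate $\Phi$, measured from the vacuum. The vacuum energy density of the massive theory is then
\begin{equation}
E(m)=\min_\Phi\left[\Gamma(\Phi)-m\Phi\right]\ ,\qquad m=\Gamma'(\Phi)\ .
\label{legendre}
\end{equation}
Inflation will depend on the shape of $\Gamma$ through
\begin{equation}
\delta\equiv\frac{d\ln\Gamma}{d\ln\Phi}-2=\frac{m\Phi}{\Gamma}-2\ ,\qquad
\dot\delta\equiv\frac{d\delta}{d\ln\Phi}\ .
\label{delta}
\end{equation}
Since $\Gamma=\int m\,d\Phi$, both quantities follow from the mass dependence of the condensate in flat space.

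\subsection{Scalar Sector}

Our first assumption is the one on which dilaton chiral perturbation theory is built \cite{GS1} (see also \cite{MY,AIP}).

\medskip
\noindent{\bf A1.} Just below the conformal window the light states are the pions $\Sigma\in SU(N_f)$ and a dilaton $\chi$. The explicit breaking of scale invariance is governed by a parameter $c_1$, proportional to the distance from the edge, which can be made small.
\medskip

At leading order the Lagrangian is
\begin{equation}
{\cal L}_{\rm eff}=-\frac12(\partial\chi)^2
-\frac{f_\pi^2}{4}\left(\frac{\chi}{f_d}\right)^2{\rm Tr}\left[\partial_\mu\Sigma^\dagger\partial^\mu\Sigma\right]
+\frac{mBf_\pi^2}{2}\left(\frac{\chi}{f_d}\right)^y{\rm Tr}\left[\Sigma+\Sigma^\dagger\right]-V(\chi)\ ,
\label{Leff}
\end{equation}
where $B$ is a low energy constant, $y=3-\gamma$ is the dimension of $\bar\psi\psi$, and
\begin{equation}
V(\chi)=\frac{\lambda}{2}\,\ell\,\chi^4+\frac{\lambda}{4}f_d^4\ ,\qquad
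\ell\equiv2\ln\frac{\chi}{f_d}-\frac12\ .
\label{V}
\end{equation}
For $m=0$ the minimum lies at $\chi=f_d$, where $V=0$. The vacuum decay constants $f_\pi$ and $f_d$ define the compositeness scale, and $f_\pi$ is the analogue of $v$. In the Veneziano limit $N_f^2\lambda\propto c_1$, and the ratio
\begin{equation}
a\equiv\frac{f_d^2}{N_ff_\pi^2}
\end{equation}
is of order one.

For $m>0$ the ground state has $\Sigma=1$. Comparing \eqref{Leff} with \eqref{legendre} gives
\begin{equation}
\Phi=N_fBf_\pi^2\left(\frac{\chi}{f_d}\right)^y\ ,\qquad \Gamma=V(\chi)\ .
\label{Phi}
\end{equation}
We will work at $\chi\gg f_d$, where the constant in \eqref{V} is negligible. Then $d\ln V/d\ln\chi=4+2/\ell$, and
\begin{equation}
\delta=\frac4y-2+\frac{2}{y\ell}\ .
\label{deltay}
\end{equation}

\medskip
\noindent{\bf A2.} The bilinear has dimension $y=2$, that is $\gamma=1$.
\medskip

This is the standard expectation at the edge of the conformal window \cite{YBM,Kaplan}. Lattice data for $SU(3)$ with eight flavors give a nearby value, $\gamma=0.936(19)$ at a single lattice spacing \cite{GNS}. We will see that A2 must hold to about $10^{-2}$. With $y=2$ we have $d\ell/d\ln\Phi=1$, so
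\begin{equation}
\delta=\frac1\ell\ ,\qquad\dot\delta=-\frac1{\ell^2}\ .
\label{deltatwo}
\end{equation}

Define $\lambda_{\rm eff}=\lambda\ell/2$, so that $V=\lambda_{\rm eff}\chi^4$. At mass $m$ the pion decay constant is $F_\pi=f_\pi\chi/f_d$. Expanding \eqref{Leff} around its minimum, where $m\Phi=(2+\delta)V$, we obtain for $\ell\gg1$
\begin{equation}
M_\pi^2=\frac{2m\Phi}{N_fF_\pi^2}\simeq4a\lambda_{\rm eff}\chi^2\ ,\qquad
M_d^2=4\lambda\left(\ell+\frac32\right)\chi^2\simeq8\lambda_{\rm eff}\chi^2\ .
\label{masses}
\end{equation}
The other hadrons have masses of order $M_\rho\simeq4\pi F_\pi/\sqrt N$, which also grow in proportion to $\chi$. The loop expansion parameter is therefore
\begin{equation}
\kappa\equiv\frac{N_fM_\pi^2}{(4\pi F_\pi)^2}\simeq\frac{a^2N_f^2\,\lambda_{\rm eff}}{4\pi^2}\ \propto\ c_1\ell\ .
\label{kappa}
\end{equation}
The result of \cite{GS2} that we use is the following. For $\chi\gg f_d$, both the loops and the higher order operators of the effective theory are organized in powers of $c_1\ell$. The expansion holds whenever this product is small, however large $m$ is compared with the scale of the massless theory. The condition $\kappa\ll1$ thus takes the place of $\sigma<4\pi v$.

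\section{The Condensate Non-Minimally Coupled to Gravity}
\label{coupling}

Several ingredients of this Section are known. A large non-minimal coupling flattens a quartic potential \cite{BS}, and the resulting model is equivalent during slow roll to $R^2$ inflation \cite{Starobinsky,Kehagias}. Its cutoff depends on the background field \cite{BMSS}. A logarithmic quartic coupling has been studied for glueballs \cite{Glueball,Pirzada} and for elementary scalars \cite{Marzola}, and it is known to raise the spectral index \cite{Gialamas}. A non-minimally coupled dilaton whose vacuum value generates the Planck mass was considered in \cite{Csaki}. Curvature dependent fermion masses appear in \cite{Benisty}, without strong gauge dynamics, and $f(R)$ actions induced by strongly coupled theories appear in \cite{Ghosh}. What we add is a derivation of the inflaton potential from a fermionic gauge theory that stays under control at $\chi\gg f_d$.

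We couple the curvature to the fermion operator of lowest dimension:
\begin{equation}
S_J=\int d^4x\sqrt{-g}\left[\frac{M_P^2}{2}R+{\cal L}_0-\frac{R}{\Lambda_c}\,\bar\psi\psi\right]\ .
\label{SJ}
\end{equation}

\medskip
\noindent{\bf A3.} No other curvature coupling or scale violating operator is significant during inflation. In particular, there is no large $R^2$ term at $\Lambda_{UV}$ that would supply an elementary inflaton.
\medskip

The same is implicitly assumed in \cite{CJS,BS}.

\subsection{Inflaton Potential}

The gauge theory in \eqref{SJ} has a fermion mass $m=R/\Lambda_c$. Its mass gap will turn out to be far above the Hubble rate $H$, as we verify in Section \ref{validity}. We can therefore integrate it out in a derivative expansion, whose leading term is $-E(R/\Lambda_c)$. By \eqref{legendre} this is equivalent to
\begin{equation}
S_J=\int d^4x\sqrt{-g}\left[\frac{M_P^2}{2}\Omega^2R-\Gamma(\Phi)\right]\ ,\qquad
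\Omega^2=1+x\ ,\qquad x\equiv\frac{2\Phi}{\Lambda_cM_P^2}\ .
\label{SJ2}
\end{equation}
In terms of the metric $\tilde g_{\mu\nu}=\Omega^2g_{\mu\nu}$ the action is
\begin{equation}
S_E=\int d^4x\sqrt{-\tilde g}\left[\frac{M_P^2}{2}\tilde R-\frac12(\partial\varphi)^2-U\right]\ ,\qquad
\varphi=\sqrt{\frac32}\,M_P\ln\Omega^2\ ,\qquad U=\frac{\Gamma(\Phi)}{\Omega^4}\ .
\label{SE}
\end{equation}
The inflaton is the chiral condensate, and its kinetic term comes from mixing with the metric.

From \eqref{delta}, the slope of the potential is
\begin{equation}
s\equiv\frac{d\ln U}{d\ln\Omega^2}=(2+\delta)\frac{1+x}{x}-2=\delta+\frac{2+\delta}{x}\ .
\label{s}
\end{equation}
The slow-roll parameters are $\epsilon=s^2/3$ and $\eta=2\epsilon+\frac23\,ds/d\ln\Omega^2$. To first order in slow roll, $r=16\epsilon$ and $n_s=1-6\epsilon+2\eta$ become
\begin{equation}
r=\frac{16}{3}s^2\ ,\qquad
n_s=1-\frac23s^2-\frac43\,\frac{1+x}{x^2}\left[2+\delta-(1+x)\dot\delta\right]\ .
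\label{obs}
\end{equation}
Inflation ends when $s=\sqrt3$, which for small $\delta$ gives $x_e\simeq1.2$. Denoting horizon exit by a star, the number of e-foldings is
\begin{equation}
{\cal N}=\frac32\int\frac{d\ln\Omega^2}{s}=\frac32\int_{x_e}^{x_*}\frac{x\,dx}{(1+x)\left[2+\delta\,(1+x)\right]}\ .
\label{N}
\end{equation}
Equations \eqref{SJ2}--\eqref{N} make no use of A1 or A2. They turn any flat space determination of $\Phi(m)$, for example on the lattice, into inflationary predictions. The vacuum scale enters them only through $\delta$.

\subsection{Observables and the Compositeness Scale}

We now insert \eqref{Phi} with $y=2$:
\begin{equation}
x=\frac{\xi\chi^2}{M_P^2}\ ,\qquad\xi\equiv\frac{2N_fBf_\pi^2}{\Lambda_cf_d^2}\ ,\qquad
U=\frac{\lambda M_P^4}{2\xi^2}\left(\frac{x}{1+x}\right)^2\ell\ ,\qquad \ell=\ell_*-\ln\frac{x_*}{x}\ .
\label{U}
\end{equation}
If $\delta=1/\ell$ is frozen at $1/\ell_*$, the integral \eqref{N} is elementary and equals
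\begin{equation}
\bar{\cal N}=\frac32\left(\ell_*+\frac12\right)\ln\frac{2\ell_*+1+x_*}{2\ell_*+1+x_e}-\frac34\ln\frac{1+x_*}{1+x_e}\ .
\label{Nbar}
\end{equation}
The error is bounded by subtracting the two integrands:
\begin{equation}
0\le\bar{\cal N}-{\cal N}=\frac32\int_{x_e}^{x_*}\frac{x\ln(x_*/x)\,dx}{(2\ell_*+1+x)(2\ell+1+x)}\le\frac{3x_*^2}{32\,\ell_*\ell_e}\ .
\label{Nerr}
\end{equation}
Here we used $\ell\ge\ell_e$ and $\int_0^{x_*}x\ln(x_*/x)\,dx=x_*^2/4$. The bound is 1.2 e-foldings for $\ell_*=40$ and 0.3 for $\ell_*=65$. In both cases the effect on $n_s$ is below $10^{-3}$.

The scalar amplitude $A_s=2.1\times10^{-9}$ \cite{Planck} requires $U_*=\frac32\pi^2A_s\,r\,M_P^4$. Writing $\lambda_*=\lambda\ell_*/2$, we deduce
\begin{equation}
\xi=\frac{x_*}{1+x_*}\sqrt{\frac{2\lambda_*}{3\pi^2A_s\,r}}\ ,\qquad
f_d=M_P\sqrt{\frac{x_*}{\xi}}\;e^{-\ell_*/2-1/4}\ .
\label{fd}
\end{equation}
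The first relation fixes $\Lambda_c$, and the second relates $\ell_*$ to the compositeness scale. For given $\ell_*$ and ${\cal N}$, Eq.~\eqref{Nbar} determines $x_*$, and \eqref{obs} and \eqref{fd} give the entries of Table \ref{table}.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
\ $\ell_*$\ &\ $x_*$\ &\ $n_s$\ &\ $r$\ &\ $f_d$ [GeV]\ \\ \hline
40 & 133 & 0.9776 & 0.0086 & $3\times10^{9}$\\
50 & 119 & 0.9757 & 0.0073 & $2\times10^{7}$\\
60 & 110 & 0.9742 & 0.0065 & $1\times10^{5}$\\
65 & 107 & 0.9736 & 0.0062 & $1\times10^{4}$\\
70 & 105 & 0.9731 & 0.0060 & $8\times10^{2}$\\
$\infty$ & 78 & 0.9650 & 0.0035 & $0$
\end{tabular}
\caption{Leading order predictions for $y=2$ and 55 e-foldings. Only the last column depends on $\lambda_*$. It is given for $\lambda_*=10^{-5}$ and scales as $\lambda_*^{-1/4}$. The last row coincides with the predictions of Higgs inflation and of \cite{CJS}.}
\label{table}
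\end{table}

The combination of Planck, SPT, ACT and BICEP/Keck data gives $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI shifts the tilt to $n_s=0.9728\pm0.0029$, although the shift reflects a mild unexplained tension between the data sets \cite{Balkenhol}. Every finite row of the table lies within $2\sigma$ of the second value, and the rows with $\ell_*\ge60$ lie within $2\sigma$ of both. The potential of \cite{CJS} is almost $3\sigma$ below the second value.

As a benchmark we take $\ell_*=65$, $\lambda_*=10^{-5}$ and $a=1$, with the illustrative values $N=15$ and $N_f=60$. This gives
\begin{equation}
f_d\simeq10~{\rm TeV}\ ,\qquad f_\pi\simeq1.3~{\rm TeV}\ ,\qquad\xi\simeq225\ ,\qquad\kappa\simeq9\times10^{-4}\ ,\qquad\chi_*\simeq0.7M_P\ ,
\label{bench}
\end{equation}
and
\begin{equation}
(n_s,r)\simeq(0.974,\,0.006)\ \ {\rm for}\ \ {\cal N}=55\ ,\qquad
(n_s,r)\simeq(0.970,\,0.007)\ \ {\rm for}\ \ {\cal N}=50\ .
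\label{result}
\end{equation}
The energy scale of inflation is still the grand unified one, $U_*^{1/4}\simeq9\times10^{15}$~GeV. It is now induced by the curvature and disappears with it.

We can also relax A2. Near $y=2$, Eq.~\eqref{deltay} reads $\delta\simeq1/\ell-(y-2)$, while $\dot\delta$ is essentially unchanged. Read as a function of $\delta$, the table shows that the $2\sigma$ range with DESI corresponds to $0.003\lesssim\delta\lesssim0.027$. The benchmark is therefore viable for
\begin{equation}
|\gamma-1|\lesssim0.01\ .
\end{equation}
An interval of $\gamma$ of the same width exists for every larger $\ell_*$, that is for every smaller $f_d$.

\section{Validity of the Effective Description}
\label{validity}

We now show that the corrections to \eqref{result} are governed by $1/\xi$ and $\kappa$. Neither parameter contains a power of $\chi/f_d$.

\subsection{Derivative Terms and Heavy States}

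In \eqref{SJ2} we dropped the dilaton kinetic term and its conformal coupling $-\chi^2R/12$. The latter only replaces $\xi$ by $\xi-1/6$. The former changes the canonical field to
\begin{equation}
\left(\frac{d\varphi}{d\chi}\right)^2=\frac32M_P^2\left(\frac{d\ln\Omega^2}{d\chi}\right)^2\left[1+\frac{1+x}{6\xi x}\right]\ .
\end{equation}
For $x\ge x_e$ the correction is below $0.31/\xi$.

During slow roll the Jordan frame Hubble rate obeys $3M_P^2\Omega^2H^2\simeq V$, so $H^2\simeq\lambda_{\rm eff}\chi^2/(3\xi)$ for $x\gg1$. Equation \eqref{masses} then gives
\begin{equation}
M_\pi^2\simeq12a\,\xi H^2\ ,\qquad M_d^2\simeq24\,\xi H^2\ .
\end{equation}
Here $M_d$ is the dilaton mass at fixed $m$. The gap of the gauge theory is thus large compared with $H$ when $\xi\gg1$, which justifies the derivative expansion.

The pions transform in the adjoint of the unbroken $SU(N_f)$ and cannot mix with the metric or the dilaton at quadratic order. At the benchmark $M_\pi\simeq50H$. The trajectory $\Sigma=1$ is therefore stable, and isocurvature perturbations are negligible.

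The heavier hadrons have $M_\rho\simeq4\pi\chi/\sqrt{aNN_f}$. At the benchmark this is about $3\times10^3H$, or 3\% of the effective Planck mass $\Omega M_P$. With of order $NN_f$ species, the strength of gravitational loops at this scale is
\begin{equation}
\frac{NN_fM_\rho^2}{16\pi^2\Omega^2M_P^2}\simeq\frac{1}{a\xi}\ .
\end{equation}

\subsection{Loops and the Induced $R^2$ Term}

The higher order non-derivative terms of the effective theory are $\chi^4$ times powers of $m/\chi^2$, $c_1\ell$ and $c_1$ \cite{GS2}. On the solution $m/\chi^2\propto\lambda\ell$, up to a relative correction of order $1/\ell$. These terms therefore multiply $\Gamma$ by a factor $1+O(\kappa)$ that depends on $\Phi$ only through $\ell$. They change $\delta$ by $O(\kappa/\ell)$, up to logarithms of $\kappa$. A drift of $y$ by $O(\kappa)$, due to the residual running of the gauge coupling, changes $\delta$ by $O(\kappa)$.

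One term escapes this counting. For $y=2$ the correlator of two bilinears at Euclidean separation $z$ is $C/z^4$ in the range $\Lambda_{UV}^{-1}\ll|z|\ll M_\rho^{-1}$, with $C>0$ by reflection positivity. Its integral diverges logarithmically \cite{Petkou} and contributes
\begin{equation}
\Delta E=-\frac{m^2}{2}\int d^4z\,\frac{C}{z^4}=-\frac b2\,m^2L\ ,\qquad b=\pi^2C\ ,\qquad L=\ln\frac{\Lambda_{UV}^2}{M_\rho^2}\ .
\end{equation}
Since $m=R/\Lambda_c$, this is a running $R^2$ term. It can be included as in the mixed Higgs--$R^2$ model \cite{Ema}.

Let $\Phi_d(\chi)\propto\chi^2$ be the right-hand side of the first equation in \eqref{Phi}. Then $E=V-m\Phi_d-bm^2L/2$ at the stationary point in $\chi$, and $\Phi=\Phi_d+bmL$. The Legendre transform is
\begin{equation}
\Gamma=V+W\ ,\qquad W=\frac{(\Phi-\Phi_d)^2}{2bL}=\frac b2\,m^2L\ ,
\end{equation}
again at the stationary point in $\chi$. Because of stationarity, $\Phi\,\Gamma'$ can be computed by rescaling $\Phi$ and $\chi^2$ together. Under this rescaling $\ell$ rises and $L$ falls at unit rate, so $\Phi\,\Gamma'=2\Gamma+V/\ell+W/L$. Hence
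\begin{equation}
\delta=\frac{1-w}{\ell}+\frac{w}{L}\ ,\qquad w\equiv\frac{W}{V+W}\ .
\label{mean}
\end{equation}

In the power counting of the effective theory, $bm^2$ has the size of a pion loop, $N_f^2M_\pi^4/(16\pi^2)$. Since $V\simeq N_fF_\pi^2M_\pi^2/4$, we find $w/L\simeq bm^2/(2V)=O(\kappa)$. Altogether
\begin{equation}
\delta=\frac1\ell+O(\kappa)\ .
\end{equation}
For the benchmark the expected shift in $n_s$ is of order $10^{-3}$, comparable to the second order slow-roll corrections.

Equation \eqref{mean} also shows why the dilaton must be light. If $W$ dominated, we would have $\delta\simeq1/L$, which exceeds $0.1$ for $L<10$. Equations \eqref{s} and \eqref{obs} would then give $r>16\delta^2/3>0.05$, which is excluded.

\subsection{Allowed Parameters}

The leading order predictions require $\xi\gg1$ and $\kappa\ll1/\ell_*$. By \eqref{kappa} and \eqref{fd}, these conditions are
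\begin{equation}
2\times10^{-10}\ll\lambda_*\ll\frac{4\pi^2}{a^2N_f^2\,\ell_*}\ .
\label{window}
\end{equation}
This window replaces \eqref{oldbound}. It depends on the compositeness scale only through the logarithm $\ell_*$, and it is wide open for any scale of physical interest. For the benchmark its upper end is $1.7\times10^{-4}$.

The price is proximity to the conformal window. In the chiral limit the benchmark dilaton has mass $2\sqrt\lambda\,f_d\simeq10^{-3}f_d$. The required $\kappa$ is far smaller than in existing simulations of the eight flavor theory.

Finally, a bare mass $m_0$ may be added to lift the pions in the vacuum. It adds $-m_0\Phi$ and a constant to $\Gamma$. The relative effect is of order $m_0/m$, which is negligible when the vacuum value of $\chi$ is far below its inflationary value. However, the coupling in \eqref{SJ} breaks chiral symmetry, so no symmetry protects $m_0$ from gravitational loops. We treat it as a renormalized input, as is done for the Higgs mass in Higgs inflation.

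\section{Conclusions}
\label{conclusions}

We have shown that, under assumptions A1--A3, a nonsupersymmetric gauge theory with only fermionic matter can drive inflation with a compositeness scale as low as a TeV. The curvature acts as a fermion mass and raises all hadronic scales together, so the effective theory stays valid throughout inflation. The grand unified lower bound of \cite{CJS} is replaced by the window \eqref{window}. For $\gamma=1$, the large logarithm between the inflationary and TeV scales gives $n_s\simeq0.970$--$0.974$ and a tensor-to-scalar ratio $r\simeq0.006$--$0.007$, about twice that of \cite{CJS} at the same number of e-foldings.

The scale of inflation therefore no longer prevents one strong sector from providing both the inflaton and a composite Higgs. The operator in \eqref{SJ} is a singlet of the vector flavor symmetry, so it is compatible with pseudo-Goldstone Higgs models based on the same dilaton effective theory \cite{AIPHiggs}. We have not built such a model, in which standard model couplings would also contribute to the running of the dilaton quartic. Nor have we followed reheating and the later confinement transition, which can be strongly supercooled when the dilaton is light \cite{CNR} and may lower ${\cal N}$. Whether a given gauge theory satisfies A1 and A2 is a question about its condensate in flat space, which lattice calculations can address through \eqref{delta} and \eqref{obs}.

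\end{document}
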